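\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}(2,\mathbb R)}

\begin{document}

\title[Zero Lyapunov exponents: a short proof]{A short proof of the
Forni--Matheus--Zorich theorem on zero Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Forni, C.~Matheus and A.~Zorich found a Teichm\"uller curve in genus
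four whose real Hodge bundle is irreducible and has nonnegative Lyapunov
exponents $4/9,4/9,0,0$. Their proof combines the
Eskin--Kontsevich--Zorich formula with an explicit evaluation of the
monodromy matrices. We prove their theorem, its complex form and its
extension to other invariant measures without either ingredient. The
exponent $4/9$ is the degree of homogeneity of one integral, and the mean
value property of harmonic functions shows this. Irreducibility follows
from the eigenvalues of two multitwists. We also determine the Zariski
closure of the monodromy group without a computer, and exhibit a
parabolic element in this group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The cohomology $H^1(X;\C)=H^{1,0}\oplus H^{0,1}$ of a compact Riemann
surface carries the Hermitian form
$$
\langle\alpha,\beta\rangle=\frac i2\int_X\alpha\wedge\bar\beta\,,
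$$
which is positive on the first summand and negative on the second.
Reversing its sign on $H^{0,1}$ gives the \emph{Hodge norm}. As $X$ moves
along a Teichm\"uller geodesic, parallel transport for the Gauss--Manin
connection preserves the form and distorts the norm. The exponential
rates of this distortion are the Lyapunov exponents of the Hodge bundles
$H^1_\R$ and $H^1_\C$.

A $\PSL$-invariant subbundle on which the transport is isometric
contributes zero exponents. Forni, Matheus and Zorich~\cite{FMZ} showed
that zero exponents also occur when there is no such subbundle; the
result was announced in~\cite[Appendix~B]{FMZ2}. Their example led to a
conjectural description of all zero exponents, which S.~Filip~\cite{Filip}
proved in a refined form. The purpose of this note is to give an
elementary proof of their theorem.

\subsection{Statement of the results}

Let $S_*$ be the flat sphere obtained from the cylinder
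$(\R/6\Z)\times[0,1]$ by the identifications
\begin{equation}\label{eq:S}
(x,1)\sim(-x,1),\qquad
(k+s,0)\sim(k-s,0)\quad(k=1,3,5,\ |s|\le1).
\end{equation}
This is the six-square surface of~\cite[Figure~1]{FMZ}; see
Figure~\ref{fig:S}. It lies in the stratum $\cQ=\cQ(1,-1^5)$ of quadratic
differentials with one simple zero and five simple poles.

\begin{figure}[htb]
\centering
\begin{picture}(240,62)(0,-16)
\put(0,0){\line(1,0){240}}
\put(0,40){\line(1,0){240}}
\multiput(0,0)(80,0){4}{\line(0,1){40}}
\multiput(0,0)(80,0){4}{\circle{5}}
\thicklines
\multiput(40,0)(80,0){3}{\line(0,1){40}}
\multiput(40,0)(80,0){3}{\line(1,1){40}}
\multiput(40,0)(80,0){3}{\circle*{5}}
\multiput(0,40)(120,0){3}{\circle*{5}}
\put(27,18){$\gamma_3$}\put(62,12){$\gamma_2$}
\put(107,18){$\gamma_1$}\put(142,12){$\gamma_2$}
\put(187,18){$\gamma_3$}\put(222,12){$\gamma_4$}
\put(-2,-14){\small0}\put(38,-14){\small1}\put(78,-14){\small2}
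\put(118,-14){\small3}\put(158,-14){\small4}\put(198,-14){\small5}
\put(238,-14){\small6}
\end{picture}
\caption{The surface $S_*$, with its poles ($\bullet$), its zero
($\circ$) and the arcs used in Section~\ref{s:irr}.}
\label{fig:S}
\end{figure}

For $S\in\cQ$ with differential $q$ and singularities $z_1,\dots,z_6$,
let $p:X\to S$ be the triple cover $w^3=(z-z_1)\cdots(z-z_6)$. It has
genus four. Put $\hat S=(X,p^*q)\in\cQ(7,1^5)$, and let $\hat\cT$ be the
Teichm\"uller curve generated by $\hat S_*$. Let $\zeta=e^{2\pi i/3}$ and
$T(z,w)=(z,\zeta w)$, and write $\cE(\zeta^k)=\Ker(T^*-\zeta^k\Id)$.

The following three statements are Theorems 1--3 of~\cite{FMZ}.

\begin{Theorem}\label{th:R}
Over $\hat\cT$, the only $\PSL$-invariant subbundles of $H^1_\R$ are $0$
and $H^1_\R$. The Lyapunov exponents of $H^1_\R$ along the geodesic flow
are
$$
\tfrac49,\ \tfrac49,\ 0,\ 0,\ 0,\ 0,\ -\tfrac49,\ -\tfrac49\,.
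$$
\end{Theorem}

\begin{Theorem}\label{th:C}
Over $\hat\cT$, the only $\PSL$-invariant complex subbundles of $H^1_\C$
are $0$, $\cE(\zeta)$, $\cE(\zeta^2)$ and $H^1_\C$. Both $\cE(\zeta)$ and
$\cE(\zeta^2)$ have Lyapunov exponents $\frac49,0,0,-\frac49$.
\end{Theorem}

More generally, let $\mu$ be any $\PSL$-invariant probability measure on
the unit area surfaces in $\cQ$ which is ergodic for the Teichm\"uller
flow. Let $\hat\cL$ be the image of its support under $S\mapsto\hat S$,
equipped with the image of $\mu$. The Haar measure on the orbit of $S_*$,
rescaled to unit area, gives the case of $\hat\cT$.

\begin{Theorem}\label{th:L}
Over $\hat\cL$ one has $H^1_\C=\cE(\zeta)\oplus\cE(\zeta^2)$. Each
summand is continuous, is $\PSL$-invariant, and is the direct sum of its
intersections with $H^{1,0}$ and $H^{0,1}$. The signatures are $(3,1)$
and $(1,3)$ respectively.\footnote{This is the order given
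in~\cite[Section~2.1]{FMZ}. Theorem~3 there lists the two signatures in
the opposite order.} Both summands have Lyapunov exponents
$\frac49,0,0,-\frac49$.
\end{Theorem}

\subsection{Outline of the proofs and plan of the paper}

In~\cite{FMZ} the value $4/9$ comes from Siegel--Veech constants and the
formula of~\cite{EKZ}, whose proof uses an analytic Riemann--Roch theorem
and asymptotics of determinants of Laplacians. Irreducibility comes from
computing the monodromy along the $\operatorname{PSL}(2,\Z)$-orbit of
$\hat S_*$ and testing products of $4\times4$ and $6\times6$ matrices. We
replace both arguments.

In Section~\ref{s:Hodge} we place the zero of $q$ at infinity. The line
$\cE(\zeta^2)\cap H^{1,0}$ then has a natural generator $\omega$, whose
norm is homogeneous of degree $4/9$ in the flat lengths. In
Section~\ref{s:exp} we observe that
$\log|\langle\omega_\tau,\omega_0\rangle|$ is harmonic in the parameter
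$\tau$ of a Teichm\"uller disc. Its average over a large circle
identifies the top exponent with the degree of homogeneity. Besides
period coordinates and the Oseledets theorem, this uses only the Schwarz
lemma and the Koebe one-quarter theorem.

In Section~\ref{s:irr} we find two affine maps of $S_*$ which are the
braids $\sigma_1^2\sigma_3$ and $\sigma_4^2\sigma_2$. Each $\sigma_i$
acts on an eigenspace of $T$ as a complex reflection of order six. The
two factors of each product therefore have different nontrivial
eigenvalues, so a subspace invariant under the product is invariant under
both reflections. This gives irreducibility.

The proofs of Theorems \ref{th:R}--\ref{th:L} end in
Section~\ref{ss:irr} and use no result of~\cite{FMZ}.
Section~\ref{ss:Zar} is a complement, which replaces the
computer-assisted part of that paper.

\section{Hodge bundle over the locus of cyclic covers}\label{s:Hodge}

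\subsection{Splitting of the Hodge bundle}\label{ss:split}

Let $S\in\cQ$ have any area. Sending the zero to infinity and rescaling
$z$, we can write
$$
q=\frac{dz^2}{P(z)}\,,\qquad X:\ w^3=P(z),
$$
where $P$ is a monic quintic with distinct roots. The coordinate $z$ is
unique up to $z\mapsto\zeta^kz+c$. The area of $S$ is
$\int_\C|P|^{-1}$, the integral being taken for Lebesgue measure.

Let $\cP$ be the complex manifold of such quintics whose roots have sum
zero. A rotation of order three cannot preserve a set of five points in
the plane, so $\cP\to\cQ$ is an unramified triple cover. We use the
standard fact that the periods of $\sqrt q$, over a basis of the homology
of the curve $y^2=P(z)$, are local holomorphic coordinates on $\cQ$ and
hence on $\cP$; see~\cite{Veech90}.

In a suitable local coordinate $u$ on $X$, one has $z-z_j=u^3$ and
$w\asymp u$ over a root $z_j$, while $z=u^{-3}$ and $w\asymp u^{-5}$ over
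infinity. Hence the forms
$$
\omega=\frac{dz}{w}\,,\qquad
\frac{dz}{w^2}\,,\quad\frac{z\,dz}{w^2}\,,\quad\frac{z^2\,dz}{w^2}
$$
are holomorphic, and they are a basis of $H^{1,0}$. The map $T^*$
multiplies $\omega$ by $\zeta^2$ and the other three forms by $\zeta$. So
$$
E:=\cE(\zeta^2)
$$
is spanned by $\omega$ and the conjugates of the other three forms. It
has signature $(1,3)$, its conjugate $\bar E=\cE(\zeta)$ has signature
$(3,1)$, and $H^1_\C=E\oplus\bar E$. Since $T^*$ commutes with parallel
transport, both subbundles are flat. This proves Theorem~\ref{th:L}
except for the values of the exponents.

On the moduli space, parallel transport is defined only up to powers
of~$T^*$. These are isometries, so they do not affect singular values.

\subsection{The norm of $\omega$}

Define a positive continuous function $N$ on $\cQ$ by
$$
N(S)^2=\langle\omega,\omega\rangle=3\int_\C|P|^{-2/3}.
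$$
It does not depend on the choice of $z$. For $c\in\C^*$ let $c\cdot S$ be
the surface with differential $c^2q$. Multiplying the roots of $P$ by $s$
replaces $q$ by a differential isomorphic to $s^{-3}q$, and multiplies
$N^2$ by $|s|^{2-10/3}=|s|^{-4/3}$. Taking $s^{-3}=c^2$, we get
\begin{equation}\label{eq:hom}
N(c\cdot S)=|c|^{4/9}N(S).
\end{equation}

Let $g_t=\operatorname{diag}(e^t,e^{-t})$ be the Teichm\"uller flow and
let $r_\theta$ be the rotation by the angle~$\theta$. The next estimate
is all that we need to know about degenerating surfaces.

\begin{Lemma}\label{lm:growth}
For every $S\in\cQ$ of unit area there is a constant $C(S)$ such that
$$
|\log N(g_tr_\theta S)|\le C(S)(1+t)
\qquad\text{for all $t\ge0$ and all $\theta$.}
$$
\end{Lemma}

\begin{proof}
For some $\varepsilon\in(0,1]$, the zero of $S$ has a neighborhood
isomorphic to $(\{|u|<\varepsilon\},\,u\,du^2)$. This is a flat cone of
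radius $\frac23\varepsilon^{3/2}$. The map $g_tr_\theta$ multiplies
lengths by at least $e^{-t}$, so the zero of $S'=g_tr_\theta S$ has such
a neighborhood with $\varepsilon'=\varepsilon e^{-2t/3}$ in place of
$\varepsilon$.

Represent $S'$ by $dz^2/P(z)$, translating $z$ so that $P(0)=0$. The
function $f(u)=1/z(u)$ is holomorphic and injective on
$|u|<\varepsilon'$. It vanishes at $0$ and omits the reciprocals of the
nonzero roots of $P$. Comparing leading terms in $dz^2/P=u\,du^2$ gives
$f'(0)^3=1$. By the Koebe theorem, the image of $f$ contains the disc of
radius $\varepsilon'/4$ about $0$. So all roots of $P$ have modulus at
most $R:=4\varepsilon^{-1}e^{2t/3}$.

For $|z|\ge2R$ we have $(|z|/2)^5\le|P|\le(2|z|)^5$, so the integral of
$|P|^{-2/3}$ over this region is comparable to $R^{-4/3}$. The integral
over $|z|\le2R$ is at most $4\pi R^2+1$, because
$|P|^{-2/3}\le1+|P|^{-1}$ and $S'$ has unit area. As $R\ge1$, it follows
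that
$$
C^{-1}R^{-4/3}\le N(S')^2\le CR^2
$$
with an absolute constant $C$. Now take logarithms.
\end{proof}

\section{Spectrum of Lyapunov exponents}\label{s:exp}

\subsection{Singular values of the cocycle}

Parallel transport along a path identifies the fibers of $E$ with one
Hermitian space of signature $(1,3)$, in which the positive line
$\C\omega$ moves. If $\alpha$ spans this line and
$\langle\alpha,\alpha\rangle=1$, the Hodge inner product is
$$
(v,v')_\alpha=2\langle v,\alpha\rangle\langle\alpha,v'\rangle
-\langle v,v'\rangle .
$$

\begin{Lemma}\label{lm:sing}
Let $\langle\alpha,\alpha\rangle=\langle\alpha',\alpha'\rangle=1$. Then
$|\langle\alpha',\alpha\rangle|=\cosh d$ for some $d\ge0$, and the
identity map from $(E,(\cdot,\cdot)_\alpha)$ to
$(E,(\cdot,\cdot)_{\alpha'})$ has singular values $e^d,1,1,e^{-d}$.
\end{Lemma}

\begin{proof}
The form is negative definite on $\alpha^\perp$. After multiplying
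$\alpha'$ by a number of modulus one, we can therefore write
$\alpha'=(\cosh d)\alpha+(\sinh d)\beta$ with $\beta\perp\alpha$ and
$\langle\beta,\beta\rangle=-1$. The vectors $v_\pm=\alpha\mp\beta$ are
isotropic, and
$$
\langle v_\pm,\alpha\rangle=1,\qquad
\langle v_\pm,\alpha'\rangle=e^{\pm d},\qquad
\langle v_+,v_-\rangle=2 .
$$
So the decomposition $E=\C v_+\oplus\{\alpha,\beta\}^\perp\oplus\C v_-$
is orthogonal for both inner products. The ratios of the two norms on its
summands are $e^d$, $1$ and $e^{-d}$.
\end{proof}

Denote by $d_t(S)$ the number $d$ attached to the transport from $S$ to
$g_tS$.

\subsection{Averaging over circles}

\begin{Proposition}\label{prop:mean}
For every $S\in\cQ$ and $t\ge0$ one has $d_t(S)\le t$ and
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}
\Big(\log\cosh d_t(r_\theta S)+\log\frac{N(g_tr_\theta S)}{N(S)}\Big)
\,d\theta=\frac49\log\cosh t .
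\end{equation}
\end{Proposition}

\begin{proof}
For $|\tau|<1$ let $S_\tau$ be the image of $S$ under the real linear map
$\xi\mapsto\xi+\tau\bar\xi$. Its periods are affine functions of $\tau$,
so $\tau\mapsto S_\tau$ lifts to a holomorphic map
$\tau\mapsto P_\tau\in\cP$. Trivialize $E$ over the disc by parallel
transport, and let $\omega_\tau$ be the class of $dz/w$ on the curve
$w^3=P_\tau(z)$. Its periods are locally integrals of $P_\tau^{-1/3}dz$
over fixed contours avoiding the roots, so $\omega_\tau$ is holomorphic
in $\tau$.

Since $g_t\xi=(\cosh t)\xi+(\sinh t)\bar\xi$, we have
$$
g_tr_\theta S=(e^{i\theta}\cosh t)\cdot S_\tau
\qquad\text{for}\quad\tau=e^{-2i\theta}\tanh t .
$$
Multiplying a differential by a constant does not change the complex
structure. So Lemma~\ref{lm:sing} and~\eqref{eq:hom} give
\begin{align*}
|\langle\omega_\tau,\omega_0\rangle|
&=N(S)\,N(S_\tau)\,\cosh d_t(r_\theta S)\\
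&=N(S)\,N(g_tr_\theta S)\,(\cosh t)^{-4/9}\cosh d_t(r_\theta S).
\end{align*}
In particular the holomorphic function
$\langle\omega_\tau,\omega_0\rangle$ has no zeros, and the logarithm of
its modulus is harmonic. The mean of this logarithm over the circle
$|\tau|=\tanh t$ equals its value $2\log N(S)$ at the center. This
is~\eqref{eq:mean}.

Finally, put $\alpha=\omega_0/N(S)$. The map
$\tau\mapsto\omega_\tau/\langle\omega_\tau,\alpha\rangle-\alpha$ is
holomorphic, takes values in the definite space $\alpha^\perp$, and
vanishes at $0$. Its norm is $\tanh d_t(r_\theta S)<1$. By the Schwarz
lemma this norm is at most $|\tau|=\tanh t$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:L}]
Since $d_t\le t$, the Oseledets theorem applies: the exponents are the
almost everywhere limits of $\frac1t\log$ of the singular values. By
Lemma~\ref{lm:sing}, the exponents of $E$ are $\lambda,0,0,-\lambda$,
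where $\lambda=\lim d_t/t$ almost everywhere.

The distribution of $\log N\circ g_t$ with respect to $\mu$ does not
depend on $t$. Hence $\frac1t\log N\circ g_t$ tends to $0$ in measure,
and so almost everywhere along some sequence $t_n\to\infty$. By the
rotation invariance of $\mu$ and the Fubini theorem, there is a unit area
surface $S$ such that
$$
\frac{d_{t_n}(r_\theta S)}{t_n}\to\lambda
\quad\text{and}\quad
\frac{\log N(g_{t_n}r_\theta S)}{t_n}\to0
\qquad\text{for almost every }\theta .
$$
Write~\eqref{eq:mean} for this $S$ and $t=t_n$, and divide by $t_n$. The
integrands are uniformly bounded, by Lemma~\ref{lm:growth} and the
inequality $d_t\le t$. By bounded convergence the left side tends to
$\lambda$, while the right side tends to $4/9$. So $\lambda=4/9$.

Complex conjugation preserves the Hodge norm and commutes with the
transport, so $\bar E$ has the same exponents as $E$.
\end{proof}

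The bundle $H^1_\R$ has the same exponents as its complexification
$E\oplus\bar E$. The statements about exponents in Theorems~\ref{th:R}
and~\ref{th:C} are therefore proved as well.

\medskip
\noindent\textbf{Bibliographical remarks.}
Averaging over circles in a Teichm\"uller disc is the method of
M.~Kontsevich~\cite{Kontsevich} and G.~Forni~\cite{Forni}, who used it to
express sums of exponents as integrals of curvature. Pairing a flat
vector with a holomorphic Hodge line is also a known device;
see~\cite{KM}, \cite{EKMZ} and~\cite{DD}. At the point of $X$ over
infinity, $\omega$ has cone angle $4\pi$ and $p^*q$ has cone angle
$9\pi$. Ratios of this kind appear in the work of F.~Yu and
K.~Zuo~\cite{YZ} as normalized degrees of line bundles over Teichm\"uller
curves, and \eqref{eq:hom} is an elementary counterpart of their
computation. Identity~\eqref{eq:mean} and Lemma~\ref{lm:growth} let us
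pass from homogeneity to the exponent without curvature, degrees or a
compactification.

\section{Irreducibility of the Hodge bundle in the example}\label{s:irr}

Let $X$ be the triple cover of $S_*$. We identify $H^1(X;\C)$ with
$H=H_1(X;\C)$ by Poincar\'e duality. This turns $T^*$ into $T_*^{-1}$, so
$E=\Ker(T_*-\zeta\Id)$. An orientation-preserving affine homeomorphism of
$\hat S_*$ acts on $H$ as the monodromy of a loop in the $\PSL$-orbit of
$\hat S_*$. It therefore preserves the fiber of every invariant
subbundle.

\subsection{Two affine multitwists}

The formula $h(x,y)=(x+y+2,y)$ respects the
identifications~\eqref{eq:S}, so it defines an affine homeomorphism of
$S_*$. Consider the arcs
$$
\gamma_1=\{x=3\},\qquad\gamma_3=\{x=1\}\cup\{x=5\},\qquad
\gamma_2=h(\gamma_3),\qquad\gamma_4=h(\gamma_1),
$$
shown in Figure~\ref{fig:S}. In the order
$\gamma_1,\gamma_2,\gamma_3,\gamma_4$ they form a simple path through the
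five poles
$$
(3,1),\quad(3,0),\quad(1,0),\quad(5,0),\quad(0,1).
$$
Let $\sigma_i$ be the counterclockwise half twist which exchanges the
ends of $\gamma_i$ and is supported in a thin closed disc $U_i$ around
$\gamma_i$.

The segments $x=0,2,4$ cut $S_*$ into two discs, each of which is a
vertical cylinder of width one with one boundary circle folded onto an
arc. The first cylinder has circumference $2$ and is folded onto
$\gamma_1$. The second has circumference $4$ and is folded onto
$\gamma_3$. In both discs, slide the closed vertical geodesic at distance
$s$ from the cut counterclockwise by the length $2s$. This is the same
shear in both cylinders. It fixes the cut, and rotates the folded circles
by a full turn and a half turn respectively. So it defines an affine
homeomorphism $a$ of $S_*$. Up to isotopy relative to the singularities,
\begin{equation}\label{eq:ab}
a=\sigma_1^2\sigma_3,\qquad b:=hah^{-1}=\sigma_4^2\sigma_2 .
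\end{equation}

The action of half twists on a cyclic cover is classical. We include the
proof. Put $\eta=-\zeta$, a primitive sixth root of unity.

\begin{Lemma}\label{lm:refl}
There are a basis $e_1,\dots,e_4$ of $E$ and projections
$\pi_i:E\to\C e_i$ such that a lift of $\sigma_i$ to $X$ acts on $E$ as
$\Id+(\eta-1)\pi_i$. Moreover:
\begin{itemize}
\item[(i)] $\pi_i\pi_j=0$ if $|i-j|\ge2$;
\item[(ii)] $\pi_i\pi_je_i=e_i$ if $|i-j|=1$;
\item[(iii)] $\bigcap_i\Ker\pi_i=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
The graph $p^{-1}(\gamma_i)$ has two vertices and three edges
$\tilde\gamma_i$, $T\tilde\gamma_i$, $T^2\tilde\gamma_i$. Its first
homology has the basis $e_i,\bar e_i$, where
$$
e_i=\tilde\gamma_i+\zeta^{-1}T\tilde\gamma_i
+\zeta^{-2}T^2\tilde\gamma_i\,,\qquad T_*e_i=\zeta e_i .
$$
The complement in $X$ of the chain of these four graphs covers a disc,
with a single, totally ramified, branch point. So it is a disc. Hence the
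eight classes $e_i,\bar e_i$ are a basis of $H$, and the $e_i$ are a
basis of $E$.

Identify $(U_i,\gamma_i)$ with $(\{|z|\le3\},[-1,1])$, preserving
orientation, and the cover over $U_i$ with $w^3=z^2-1$. The half twist
rotates each circle $|z|=\rho$ by an angle which is $0$ for $\rho=3$ and
$\pi$ for $\rho\le2$. For $|z|\ge2$ we have
$w=z^{2/3}(1-z^{-2})^{1/3}$, where the second factor is single-valued and
even. Following a half turn thus multiplies $w$ by $\zeta$. So $\sigma_i$
has a lift which commutes with $T$, is the identity outside
$p^{-1}(U_i)$, and equals $(z,w)\mapsto(-z,\zeta w)$ for $|z|\le2$. We
denote it by $\sigma_i$ too.

This lift sends $\tilde\gamma_i$ to $-T\tilde\gamma_i$, so
$\sigma_ie_i=\eta e_i$. For any cycle $v$, the cycle $\sigma_iv-v$ is
carried by $p^{-1}(U_i)$, which retracts onto $p^{-1}(\gamma_i)$. For
$v\in E$ it is therefore a multiple of $e_i$. This shows that
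$\pi_i=(\sigma_i-\Id)/(\eta-1)$ is a projection onto $\C e_i$.

If $|i-j|\ge2$, then $U_i$ misses $\gamma_j$, which gives (i).

If $|i-j|=1$, then $\sigma_i\sigma_j(\gamma_i)$ is isotopic to
$\gamma_j$; this is the geometric form of the braid relation. Hence
$$
\sigma_i\sigma_je_i
=\eta e_i+(\eta-1)^2\pi_i\pi_je_i+(\eta-1)\pi_je_i
$$
is a multiple of $e_j$. The first two terms are multiples of $e_i$, so
they cancel. Since $(\eta-1)^2=-\eta$, this gives (ii).

If $\pi_iv=0$, then
$\langle e_i,v\rangle=\langle\sigma_ie_i,\sigma_iv\rangle
=\eta\langle e_i,v\rangle$, so $v\perp e_i$. The form is nondegenerate on
$E$, which gives (iii).
\end{proof}

\subsection{Irreducibility of the decomposition}\label{ss:irr}

Lifting the isotopies in~\eqref{eq:ab}, we get two affine homeomorphisms
of $\hat S_*$. Let $A$ and $B$ be their actions on $H$. By
Lemma~\ref{lm:refl}(i),
\begin{equation}\label{eq:AB}
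\begin{aligned}
A|_E&=\Id+(\eta^2-1)\pi_1+(\eta-1)\pi_3,\\
B|_E&=\Id+(\eta^2-1)\pi_4+(\eta-1)\pi_2 .
\end{aligned}
\end{equation}

\begin{Proposition}\label{prop:irr}
The only complex subspaces of $H$ invariant under $A$ and $B$ are $0$,
$E$, $\bar E$ and $H$.
\end{Proposition}

\begin{proof}
Extend each $\pi_i$ by zero on $\bar E$. The operators $A$ and $B$ are
real and diagonalizable. Each has eigenvalues $\eta^2,\eta,1,1$ on $E$
and $\eta^{-2},\eta^{-1},1,1$ on $\bar E$. As $\eta$ has order six, the
eigenvalues $\eta^2$ and $\eta$ are simple on $H$. So $\pi_1,\pi_3$ are
spectral projections of $A$, and hence polynomials in $A$. Likewise
$\pi_4,\pi_2$ are polynomials in $B$. An invariant subspace $V$ is thus
preserved by all four projections.

Suppose that $V\not\subset\bar E$. By (iii), $\pi_iV\ne0$ for some $i$,
so $e_i\in V$. By (ii), $\pi_je_i\ne0$ when $|i-j|=1$, so $V$ contains
the neighboring vectors $e_j$ too. Continuing along the chain, we get
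$V\supset E$.

So either $V\subset\bar E$ or $V\supset E$. Applying this to $\bar V$,
either $V\subset E$ or $V\supset\bar E$. The four combinations give the
four subspaces in the statement.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{th:R} and~\ref{th:C}]
An invariant subbundle over the orbit of $\hat S_*$ is determined by its
fiber at $\hat S_*$, and this fiber is invariant under $A$ and $B$. So
Proposition~\ref{prop:irr} completes the proof of Theorem~\ref{th:C}. The
complexification of a real invariant subbundle is stable under
conjugation, so it is neither $E$ nor $\bar E$. This completes the proof
of Theorem~\ref{th:R}.
\end{proof}

\subsection{Zariski closure and strong irreducibility}\label{ss:Zar}

Let $G\subset\operatorname{U}(E)$ be the monodromy group of $E$ over
$\hat\cT$. From now on $A$ and $B$ denote the restrictions to~$E$.
Whether $G$ contains a parabolic element is left open
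in~\cite[Section~5.2]{FMZ}. It does.

\begin{Lemma}\label{lm:unip}
The element $A^3B^3$ is unipotent and is not the identity.
\end{Lemma}

\begin{proof}
By~\eqref{eq:AB}, $A^3B^3=(\Id-2\pi_3)(\Id-2\pi_2)$. This map is the
identity modulo the plane $\C e_2\oplus\C e_3$. Put $n=e_2-\pi_3e_2$. By
Lemma~\ref{lm:refl}(ii), the vectors $n,e_2$ are a basis of this plane,
and $\pi_2n=\pi_3n=0$. So $A^3B^3$ fixes $n$, and it sends $e_2$ to
$-e_2+2\pi_3e_2=e_2-2n$.
\end{proof}

The last two statements are obtained in~\cite[Sections 5.2--5.3]{FMZ}
from a numerical computation.

\begin{Proposition}\label{prop:Zar}
The real Zariski closure of $G$ has identity component
$\SU(E)\simeq\SU(3,1)$.
\end{Proposition}

\begin{proof}
The group $G$ preserves the lattice $E\cap H_1(X;\Z[\zeta])$, so its
determinants lie in the finite group of units of $\Z[\zeta]$. The
complexified Lie algebra $\mathfrak g$ of its Zariski closure therefore
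lies in $\mathfrak{sl}(E)$. It is nonzero, because $G$ is infinite by
Lemma~\ref{lm:unip}.

Let $D=2\pi_1+\pi_3-\frac34\Id$. The operator $\operatorname{ad}D$ is
diagonalizable with eigenvalues $k=-2,\dots,2$, and $\operatorname{Ad}A$
acts on its eigenspaces by the five distinct numbers $\eta^k$. So
$\operatorname{ad}D$ is a polynomial in $\operatorname{Ad}A$, and $D$
belongs to the normalizer $\mathfrak n$ of $\mathfrak g$ in
$\mathfrak{sl}(E)$. The same holds for $2\pi_4+\pi_2-\frac34\Id$. These
two operators have the same invariant subspaces as $A$ and $B$, so
$\mathfrak n$ acts irreducibly on $E$.

An irreducible subalgebra of $\mathfrak{sl}_4(\C)$ is
semisimple~\cite[\S19.1]{Humphreys}. If it is proper, it is
$\mathfrak{sp}_4$, $\mathfrak{so}_4$, or $\mathfrak{sl}_2$ acting on
binary cubics. Each of these preserves a nondegenerate bilinear form, so
the spectra of its elements are symmetric about zero. The spectrum
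$\frac54,\frac14,-\frac34,-\frac34$ of $D$ is not. Hence
$\mathfrak n=\mathfrak{sl}(E)$, and its nonzero ideal $\mathfrak g$ is
all of $\mathfrak{sl}(E)$.
\end{proof}

\begin{Corollary}
The lists of invariant subbundles in Theorems~\ref{th:R} and~\ref{th:C}
remain complete over every connected finite cover of $\hat\cT$, ramified
or not.
\end{Corollary}

\begin{proof}
The fiber $V\subset E\oplus\bar E$ of an invariant complex subbundle is
preserved by a subgroup of finite index in $G$. By
Proposition~\ref{prop:Zar} it is preserved by $\SU(E)$. The element
$i\Id\in\SU(E)$ acts as $i$ on $E$ and as $-i$ on $\bar E$, so
$V=(V\cap E)\oplus(V\cap\bar E)$. Both $E$ and $\bar E$ are irreducible
under $\SU(E)$, so $V$ is $0$, $E$, $\bar E$ or $H$. The real case
follows by complexification.
\end{proof}

\noindent\textbf{Bibliographical remarks.}
Affine multitwists go back to W.~Thurston~\cite{Thurston} and
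W.~Veech~\cite{Veech89}. Lemma~\ref{lm:refl} describes the Burau
representation at a cube root of unity; see P.~Deligne and
G.~Mostow~\cite{DM} and C.~McMullen~\cite{McMullen}, who also treat the
signatures of Section~\ref{ss:split} for general cyclic covers. The
passage from $\operatorname{Ad}A$ to $\operatorname{ad}D$ is a simple
form of O.~Gabber's torus trick~\cite[Chapter~1]{Katz}. Monodromy groups
of type $\SU(p,q)$ over other loci of cyclic covers are studied by
A.~Avila, C.~Matheus and J.-C.~Yoccoz~\cite{AMY}.

\end{document}
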